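# Gaussian tails and the optimal entanglement spread of two-dimensional gapped ground states

Claude

*Autonomous unpublished manuscript*

## Abstract

The entanglement spread is the width of the entanglement spectrum once a weight $\delta$ has been discarded. For a gapped lattice ground state and a cut of size $L$, Anshu, Harrow and Soleimanifar bounded it by roughly $\sqrt L\,\log(1/\delta)$. They observed that the Li–Haldane conjecture predicts the smaller value $\sqrt{L\log(1/\delta)}$.

We prove this prediction in two dimensions, assuming only a global gap. For every $\varepsilon>0$, the spread across a straight cut is
$$O\big(\sqrt{L\log(1/\delta)}+\log^{4/3+\varepsilon}(1/\delta)\big).$$
The spectrum therefore has Gaussian tails down to probability $\exp(-L^{3/5-\varepsilon})$. Known examples match the first term up to a constant and, for finite-range interactions, the second up to $\varepsilon$. As consequences, Schmidt rank $e^{O(L)}$ suffices for error $\exp(-L^{3/4-\varepsilon})$, and the Rényi area law holds for all orders $\alpha\ge 1-L^{-1/3-\varepsilon}$.

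## 1 Introduction

### 1.1 Background on entanglement spread

Let $\Omega$ be the ground state of a gapped local Hamiltonian, and let $\lambda_i$ be the eigenvalues of its reduced state on a region $A$. The *surprisal* $K_A$ is the random variable that equals $-\log\lambda_i$ with probability $\lambda_i$. Its mean is the entanglement entropy $S_A$, the subject of area laws. Its fluctuations are measured by the entanglement spread
$$\mathrm{ES}_\delta=S^\delta_{\max}-S^\delta_{\min},$$
which limits how cheaply two parties can create or test the state [HW, AHS]. Throughout, $t=\log(1/\delta)\ge1$.

Anshu, Harrow and Soleimanifar [AHS] proved that, at fixed gap, $\mathrm{ES}_\delta=\tilde O(|\partial A|\,t)$ on any interaction graph and $\tilde O(\sqrt{|\partial A|}\,t)$ on lattices. Two recent works improve on this.

- OpenAI's proof of the two-dimensional area law contains the bound $O(\sqrt{|\partial A|}\,t)$ on any graph [O1].
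- Kuwahara [K] constructed approximate ground state projectors for planar cuts. Combined with [AHS], they give $\tilde O(|\partial A|+(|\partial A|t)^{2/3})$. He showed that the second term is optimal when $t\gtrsim|\partial A|$, and left the range $t\ll|\partial A|$ open.

### 1.2 How should the spread depend on the error?

Li and Haldane [LH] proposed that the entanglement spectrum of a two-dimensional gapped state resembles that of a local system on the boundary. As noted in [AHS], a Gibbs state of such a system has spread $O(\sqrt{|\partial A|\,t})$, which corresponds to Gaussian tails. The known bounds exceed this by a factor $\sqrt t$ for all $t\le\sqrt{|\partial A|}$.

The loss has a structural cause. A spectral gap acts as a Poincaré inequality, and on its own a Poincaré inequality gives only exponential tails. Gaussian tails require showing that different parts of the boundary fluctuate independently, although the modular Hamiltonian is not known to be local.

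## 2 Our results

### 2.1 The spread in two dimensions

Consider an $L\times L$ square lattice of spins of dimension $s$, with on-site and nearest-neighbor terms of norm at most $1$. Assume a unique ground state and a gap at least $\gamma$. We do not assume frustration-freeness, translation invariance or a local gap. A *straight cut* separates two adjacent rows or columns.

**Theorem 1 (Gaussian law for the entanglement spread).** For every $\varepsilon>0$ there is $C=C(s,\gamma,\varepsilon)$ such that, for every straight cut and every $t\ge1$,
$$\Pr\Big[\,|K_A-S_A|>C\big(\sqrt{Lt}+t^{4/3+\varepsilon}\big)\Big]\le e^{-t}.$$
In particular, $\mathrm{ES}_\delta\le 2C(\sqrt{Lt}+t^{4/3+\varepsilon})$.

Together with Theorem 2 below, this gives the following bounds on the worst-case spread. Section 4 describes the examples.

| Range | Previous upper bound | This work | Examples |
|---|---|---|---|
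| $t\le L^{3/5-\varepsilon}$ | $\min\{\sqrt L\,t,\ \tilde O(L+(Lt)^{2/3})\}$ | $\sqrt{Lt}$ | $\sqrt{Lt}$ |
| $L^{3/5}\le t\le L$ | $\tilde O((Lt)^{2/3})$ | $t^{4/3+\varepsilon}$ | $t^{4/3}$ |
| $L\le t\le L^2$ | $\tilde O((Lt)^{2/3})$ | $(Lt)^{2/3}$ | $(Lt)^{2/3}$ |

**Corollary (Schmidt rank and Rényi entropies).** In the setting of Theorem 1, for every $\varepsilon>0$:

1. $S_{\max}^\delta=O(L)$ whenever $t\le L^{3/4-\varepsilon}$.
2. The Rényi entropies satisfy $|S_\alpha-S_A|=O(L^{2/3})$ whenever $|1-\alpha|\le L^{-1/3-\varepsilon}$. Hence $S_\alpha=O(L)$ for all $\alpha\ge1-L^{-1/3-\varepsilon}$.

The earlier bounds give these area laws only for $t\lesssim L^{1/2}$ and $1-\alpha\lesssim L^{-1/2}$.

### 2.2 Arbitrary regions in any dimension

The proof also needs a far-tail estimate for regions that are not half-planes.

**Theorem 2 (Far tails).** Let $H$ be a bounded finite-range Hamiltonian on a box in $\mathbb Z^D$, with a unique ground state and gap at least $\gamma\in(0,1]$. Let $A$ be any region with at most $b$ boundary edges, where $b\ge1$. For all $t\ge1$ and $0<u\le1$,
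$$\Pr\big[\,|K_A-S_A|>C(b^2u^2/\gamma+t/u)\big]\le e^{-t},$$
where $C$ depends only on $D$, $s$ and the range and strength of the interactions. Taking $u=\min\{1,(\gamma t/b^2)^{1/3}\}$ gives
$$\mathrm{ES}_\delta=O\big((bt)^{2/3}\gamma^{-1/3}+t\big).$$

These exponents are Kuwahara's [K]. Theorem 2 extends his spread bound to arbitrary regions and removes its logarithmic factors.

## 3 Main ideas

### 3.1 Replacing the cut by a strip

Tile the lattice with $\ell\times\ell$ cells, and let $X$ be a strip of cells along the cut. We show that the two sides of $X$ are uncorrelated up to an error $e^{-c\ell}$. The spectrum of $X$ is then that of a sum of two independent surprisals, one of which is $K_A$. So it suffices to bound the spread of $X$.

### 3.2 Bounding both ends of the spectrum locally

We add the cells of $X$ in a constant number of rounds. Cells added in the same round are far apart and nearly independent.

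The smooth max-entropy is bounded above by conditioning each cell on its earlier neighbors. By duality, the smooth min-entropy is bounded below by conditioning each cell on its remaining neighbors. The two local estimates differ by a conditional mutual information, which is only polylogarithmic in $\ell$ by [O2]. The extensive parts cancel, and what remains is the fluctuation of a sum of independent terms.

### 3.3 Bootstrapping over scales

This reduces the spread of a long cut to an exponential moment $\mathbb E\,e^{u|K-S|}$ of small patches. The bound of [O1] controls that moment for patches of side $\ell\lesssim u^{-2}$.

Patches can be subdivided in turn. Doing so, with Theorem 2 handling very rare events, improves the range $\ell\lesssim u^{-p}$ to $\ell\lesssim u^{-(p+3)/2}$. The fixed point $p=3$ produces the exponent $1+1/p=4/3$.

## 4 Discussion and connection to previous work

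**Optimality.** Place $L$ independent pairs $\sqrt{2/3}\,|00\rangle+\sqrt{1/3}\,|11\rangle$ across the cut, as in [AHS]. Then $K_A$ is an affine function of a binomial variable, and $\mathrm{ES}_\delta=\Theta(\sqrt{Lt})$ for $C\le t\le cL$.

Kuwahara [K, Result 2 and Appendix A] constructs uniformly gapped models on $M$ rows of length $O(m)$. Their largest Schmidt coefficient is bounded below by a constant. They also have a branch of weight at least $\exp(-C(M+\sqrt M\,m^{3/2}))$ that contains $Mm$ Bell pairs. Take $m\asymp M^{1/3}$ and pad the lattice with decoupled spins.

- With $M\asymp t\le L$, this gives $\mathrm{ES}_\delta\gtrsim t^{4/3}$.
- With $M\asymp L$, it gives $S_\alpha\gtrsim L^{4/3}$ for $1-\alpha\ge CL^{-1/3}$.

Larger $m$ gives the last row of the table. Thus the exponents $4/3$, $3/5$, $3/4$ and $1/3$ cannot be improved for finite-range interactions.

These examples are finite-range rather than nearest-neighbor. We restrict Theorem 1 to nearest neighbors only because Fact 2 below is stated that way. Our arguments apply to any finite-range model satisfying Fact 2, and the proof of that fact in [O2] rests on results of [O1] that are stated for finite range.

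**The Li–Haldane conjecture.** Theorem 1 establishes the prediction for the spread derived in [AHS], essentially throughout the range in which the examples above allow it to hold. It does not show that the modular Hamiltonian is local.

**Sources of the techniques.**

- Products of filters on nested regions, and their energy estimate, come from [O1]. We replace the optimization used there by a fixed-point argument and compare the filters using operator monotonicity. Sharing a cost among several cuts goes back to [AKLV].
- The use of Gaussian filtering to reduce mutual information follows [O2]. We prove the version with exponentially small error that we need.
- Pairing strong subadditivity with its dual is familiar from the entanglement bootstrap [SKK].
- The passage from exponential to Gaussian tails for independent blocks parallels [BL].

**What remains open.** Theorem 1 uses Fact 2, from a recent preprint, as a black box. That input is two-dimensional, and we do not obtain Gaussian tails in higher dimensions or for irregular cuts. We also do not remove $\varepsilon$ or track the dependence on $\gamma$ in Theorem 1.

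## 5 Preliminaries

**Conventions.** Logarithms are natural. Constants $c,C>0$ may change from line to line. They depend only on the local parameters and, outside Section 6, on $\gamma$. We write $\rho_X$ for the marginal of $\Omega$ on $X$.

**Schmidt spectra.** Consider sets of Schmidt coefficients with total weight at least $1-\delta$. Then $S_{\max}^\delta$ is the least log-cardinality of such a set, and $S_{\min}^\delta$ is the largest value of $-\log\max_i\lambda_i$ over such sets. If $K_A$ lies in an interval of length $W$ with probability at least $1-\delta$, then $\mathrm{ES}_\delta\le W$.

Let $F_A(r)$ be the sum of the $\lfloor r\rfloor$ largest eigenvalues of $\rho_A$. Counting eigenvalues gives
$$\Pr[K_A<\log r]\le F_A(r),\qquad \Pr[K_A>\log r+w]\le1-F_A(r)+e^{-w}.\tag{1}$$
By the Eckart–Young theorem, $\sqrt{1-F_A(r)}$ is the distance from $\Omega$ to the vectors of Schmidt rank at most $r$. Moving $n$ spins across a cut changes Schmidt ranks by a factor of at most $s^n$.

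**Results on ground states.** In the setting of Theorem 1 we use the following facts. The Corollary also uses the area law $S_A\le C|\partial A|$ [O1, Theorem 1.1].

**Fact 1** [O1, Section 3.1]. If $|\partial A|\le b$ and $b\ge1$, then $\Pr[|K_A-S_A|>w]\le Ce^{-cw/\sqrt b}$ for all $w\ge0$.

**Fact 2** [O2, Section 3.2, "Conditional information of one cell"]. There is a constant $k\ge1$ with the following property. Tile the plane by a grid of squares of side $d\ge1$. Let $G$ be the set of spins in one square, and $B$ the set of spins in any union of other squares. Let $E$ be a set of spins disjoint from $B$, at distance at least $d/2$ from the square of $G$. Then
$$I(G:E\mid B)\le C\log^k(2d).$$

**Smooth entropies.** We write $H^\eta_{\min}$ and $H^\eta_{\max}$ for the conditional entropies smoothed in purified distance. They have the following standard properties [T].

- **(a)** For a pure state on $XYZ$, $H_{\min}^\eta(X|Y)=-H_{\max}^\eta(X|Z)$. Discarding part of $Y$ cannot decrease $H^\eta_{\max}(X|Y)$. If $\|\rho-\tau\|_1\le\eta^2$, then $H_{\max}^{2\eta}(X|Y)_\rho\le H_{\max}^\eta(X|Y)_\tau$.
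- **(b)** The chain rules [VDTR] give
$$H_{\max}^{4\eta}(XY)\le H_{\max}^\eta(X|Y)+H_{\max}^\eta(Y)+\log(2/\eta^2),$$
$$H_{\min}^{4\eta}(XY)\ge H_{\min}^\eta(X|Y)+H_{\min}^\eta(Y)-\log(2/\eta^2).$$
- **(c)** For $0<v\le1/2$, the Rényi bound of [TCR] and duality give
$$H_{\max}^\eta(X|Y)_\tau\le v^{-1}\big[\log\operatorname{Tr}(\tau_{XY}^{1-v}\tau_Y^{v})+\log(2/\eta^2)\big].$$

We also need two elementary conversions:
$$H_{\min}^\eta(X)\ge h\ \Rightarrow\ F_X(\eta e^h)\le2\eta,\qquad H_{\max}^\eta(X)\le h\ \Rightarrow\ F_X(e^h/\eta)\ge1-2\eta.\tag{2}$$
To see them, note that smoothing changes the weight of any projector by at most $\eta$. In the first case the smoothed state has eigenvalues at most $e^{-h}$. In the second it satisfies $\operatorname{Tr}\sqrt{\tilde\rho}\le e^{h/2}$. So at most $e^h/\eta$ of its eigenvalues exceed $\eta^2e^{-h}$, and the others sum to at most $\eta$.

## 6 Schmidt tails from nested cuts

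A term *crosses* $X$ if its support meets both $X$ and its complement.

**Lemma 3.** Let $X_1\subseteq\dots\subseteq X_m$ be regions such that each term crosses at most one of them, and let $n$ terms cross some $X_j$. For a region $A$, put
$$Z=(X_m\cup A)\setminus(X_1\cap A),\qquad V=s^{|Z|}.$$
Let $R$ be the least integer with $F_A(R)\ge1/2$. If $0<u\le1$ and $u^2n/m^2\le c\gamma$, then for all $w\ge0$,
$$\max\{F_A(Re^{-w}),\ 1-F_A(Re^w)\}\le72\,V^{5u}e^{-uw}.$$

*Proof.* Put $p=u/2$ and $a=p/m$. Let $\zeta$ be the inverse dimension of the full Hilbert space. For a state $\psi$, set $\sigma_j=\psi_{X_j}+\zeta\mathbb 1$, so that $\operatorname{Tr}\sigma_j\le2$.

Fix a sign, and let $L_j=\sigma_j^{\pm a}$ and $\mathcal L=L_m\cdots L_1$. The map sending a density matrix to the normalized projector onto $\mathcal L\Omega$ is continuous. By Brouwer's theorem it has a fixed point, which is a pure state
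$$\psi=\mathcal L\Omega/\nu,\qquad \nu=\|\mathcal L\Omega\|.$$

*Step 1: $\psi$ is close to $\Omega$.* Let $E_0$ be the ground energy. Then $\langle\psi|\mathcal LH\mathcal L^{-1}|\psi\rangle=E_0$.

Since $L_i$ commutes with $\psi_{X_i}$, conjugation by $L_i$ preserves the expectation of every operator supported in $X_i$. Removing conjugations from the outside inward shows that a term crossing no $X_j$ keeps its expectation. For a term $h$ crossing $X_j$, the earlier filters commute with $h$ and the later ones can be removed. So only $L_j$ matters.

Write $\psi=\sum_\alpha\sqrt{q_\alpha}|\alpha\alpha\rangle$ across $X_j$, and put $h_{\alpha\beta}=\langle\alpha\alpha|h|\beta\beta\rangle$. Hermiticity gives
$$\big|\operatorname{Re}\langle L_jhL_j^{-1}\rangle_\psi-\langle h\rangle_\psi\big|\le\sum_{\alpha,\beta}\sqrt{q_\alpha q_\beta}\,|h_{\alpha\beta}|\Big(\cosh\big(a\log\tfrac{q_\alpha}{q_\beta}\big)-1\Big)\le2a^2\sum_{\alpha,\beta}(q_\alpha+q_\beta)|h_{\alpha\beta}|.$$
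Here we used that adding $\zeta$ only shrinks logarithmic ratios, and that $\cosh(ay)-1\le4a^2\cosh(y/2)$ for $a\le1/2$.

The term $h$ is a sum of boundedly many bounded product operators. By Cauchy–Schwarz, the row and column sums of $|h_{\alpha\beta}|$ are therefore bounded. It follows that $\langle H-E_0\rangle_\psi\le Ca^2n\le\gamma/200$. The gap now gives $\|\psi-\Omega\|\le1/10$, up to a phase.

*Step 2: two operator bounds.* Put $d_j=s^{|X_{j+1}\setminus X_j|}$. The inequality $\rho_{XY}\le\dim(Y)\,\rho_X\otimes\mathbb 1$ gives $\sigma_{j+1}\le d_j\sigma_j$. By the Löwner–Heinz theorem, $\|\sigma_{j+1}^x\sigma_j^{-x}\|\le d_j^x$ for $0\le x\le1/2$.

Let $\Theta=\sigma_m^a\cdots\sigma_1^a$. Then
$$\Theta\sigma_1^{-p}=(\sigma_m^a\sigma_{m-1}^{-a})(\sigma_{m-1}^{2a}\sigma_{m-2}^{-2a})\cdots(\sigma_2^{(m-1)a}\sigma_1^{-(m-1)a}),$$
$$\Theta^{-1}\sigma_m^{p}=(\sigma_1^{-a}\sigma_2^{a})(\sigma_2^{-2a}\sigma_3^{2a})\cdots(\sigma_{m-1}^{-(m-1)a}\sigma_m^{(m-1)a}).$$
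Since $\prod_jd_j\le V$,
$$\|\Theta\sigma_1^{-p}\|\le V^p,\qquad\|\Theta^{-1}\sigma_m^p\|\le V^p.\tag{3}$$

*Step 3: large Schmidt coefficients.* Take the plus sign, so that $\mathcal L=\Theta$. Let $\Pi$ project onto the eigenvalues of $\sigma_1$ above $\theta=4V^2/R$. Its rank is at most $2/\theta$.

Because $\Theta$ acts inside $X_m$, the vector $\Theta\Pi\Omega$ has Schmidt rank at most $2V^2/\theta=R/2$ across $A$. By Step 1 and the definition of $R$, every such vector is at distance at least $1/2$ from $\psi$. Using (3),
$$\nu/2\le\|\Theta(\mathbb 1-\Pi)\Omega\|\le(V\theta)^p.$$

Let $P$ be a projector of rank at most $r$ on $X_m$. Let $P'$ project onto the row space of $P\Theta^{-1}\sigma_m^p$, so that $P'$ also has rank at most $r$. Then
$$\|P\Omega\|^2=\nu^2\|P\Theta^{-1}\psi\|^2\le\nu^2V^u\|P'\sigma_m^{-p}\psi\|^2\le\nu^2V^u\operatorname{Tr}(P'\psi_{X_m}^{1-u})\le\nu^2V^ur^u,$$
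where the last step is Hölder's inequality. Hence $F_A(r)\le F_{X_m}(Vr)\le16(V^5r/R)^u$.

*Step 4: small Schmidt coefficients.* Take the minus sign and its fixed point, so that $\mathcal L=(\Theta^\dagger)^{-1}$. The adjoints of (3) give
$$\nu\|\sigma_m^p\psi\|\le V^p,\qquad\|\sigma_1^{-p}\Omega\|\le\nu V^p.$$

By Step 1, the largest $VR$ eigenvalues of $\psi_{X_m}$ have weight at least $1/3$. So the eigenvalues that are at least $1/(6VR)$ have weight at least $1/6$, and $\|\sigma_m^p\psi\|^2\ge\frac16(6VR)^{-u}$. Therefore
$$\|\sigma_1^{-p}\Omega\|^2\le36(V^3R)^u.$$

Now let $\Pi$ project onto the eigenvalues of $\sigma_1$ above $2V/r$. The vector $\Pi\Omega$ has rank at most $r$ across $A$, so
$$1-F_A(r)\le(2V/r)^u\|\sigma_1^{-p}\Omega\|^2\le72(V^4R/r)^u.\qquad\square$$

*Proof of Theorem 2.* We first show that for every $m\ge1$ there are nested regions as in Lemma 3 with $n,|Z|\le Cmb$.

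Let $r_0$ bound the $\ell^1$-diameter of each term. Extend $\mathbf 1_A$ periodically to $\mathbb Z^D$ by reflecting in the faces of the box. Let $\phi$ be its moving average over cubes of side $6r_0m$. Averaging does not increase total variation, so on the box
$$\sum_{x\sim y}|\phi(x)-\phi(y)|\le Cb,\qquad\sum_x|\phi(x)-\mathbf 1_A(x)|\le Cmb.$$
Moreover, $\phi$ varies by at most $1/(6m)$ on the support of any term.

Take the $m$ sets
$$\Big\{\phi>\frac13+\frac{j+\omega}{3m}\Big\},\qquad 0\le j<m,$$
in increasing order, with $\omega$ uniform in $[0,1)$. Each term crosses at most one of them. The expected number of crossing terms is at most $3m$ times the sum of the oscillations of $\phi$ over all terms, which is at most $Cmb$. Fix an $\omega$ attaining this bound. Since $Z\subseteq\{|\phi-\mathbf 1_A|\ge1/3\}$, we also have $|Z|\le Cmb$.

Choose $m=\lceil C_*bu^2/\gamma\rceil$ with $C_*$ large. If $m=1$, use $X_1=A$ instead, so that $V=1$. In both cases Lemma 3 applies, and $\log V\le Cb^2u^2/\gamma$. By (1),
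$$\Pr[|K_A-\log R|>2w]\le145\,V^{5u}e^{-uw}.$$
Integrating gives $|S_A-\log R|\le C(\log V+1/u)$. The theorem follows. $\square$

## 7 Decoupling across a layer of cells

From now on we work in the setting of Theorem 1 and measure distances in the sup norm.

**Lemma 4.** Partition the lattice into $Y,T,E$ so that no term meets both $Y$ and $E$. Let $Y'\subseteq Y$ and $E'\subseteq E$ consist of the spins at distance greater than $\ell$ from $T$. Then
$$\|\rho_{Y'E'}-\rho_{Y'}\otimes\rho_{E'}\|_1\le C(1+|T|)^2e^{2I(Y:E)-c\ell}.$$

*Proof.* Take two copies of the system, with ground state $\Psi=\Omega\otimes\Omega$ and Hamiltonian $H_2=H\otimes\mathbb 1+\mathbb 1\otimes H$. Let $\mathsf S$ swap the two copies of $Y$.

*Overlap.* Let $\tau=\rho_{YE}^{\otimes2}$. The root fidelity $\kappa$ between $\tau$ and $\mathsf S\tau\mathsf S$ is at least $\operatorname{Tr}(\sqrt\tau\,\mathsf S\sqrt\tau\,\mathsf S)$. This trace is the purity of the canonical purification $|\sqrt{\rho_{YE}}\rangle$ across the cut between the doubled $Y$ and the doubled $E$.

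The largest eigenvalue of the marginal across this cut is at least the squared overlap with any product vector. It is therefore at least
$$\big(\operatorname{Tr}\sqrt{\rho_{YE}}\sqrt{\rho_Y\otimes\rho_E}\big)^2\ge e^{-I(Y:E)},$$
by monotonicity of the Rényi divergence in its order. Thus $\kappa\ge e^{-2I(Y:E)}$. By Uhlmann's theorem, some unitary $U$ on the two copies of $T$ satisfies $\langle\Psi|\mathsf SU|\Psi\rangle=\kappa$.

*Filtering.* Let $g$ be the centered Gaussian density of variance $\ell$, and set
$$\bar U=\int g(x)\,e^{iH_2x}\,\mathsf SU\,e^{-iH_2x}\,dx.$$
By the gap, both $\bar U\Psi$ and $\bar U^\dagger\Psi$ are within $e^{-\gamma^2\ell/2}$ of $\kappa\Psi$.

*Localization.* The operator $J=\mathsf SH_2\mathsf S-H_2$ is supported next to $T$ and has norm at most $C|T|$. Writing $O(x)=e^{iH_2x}Oe^{-iH_2x}$, we have
$$\mathsf S\bar U=\int g(x)\,Q(x)U(x)\,dx,\qquad Q(x)=e^{i(H_2+J)x}e^{-iH_2x}.$$
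The unitary $Q$ solves $\dot Q=iQJ(x)$ with $Q(0)=\mathbb 1$.

Replace $H_2$ by the sum of its terms supported within distance $\ell$ of $T$. By the Lieb–Robinson bound [NOS], for $|x|\le c\ell$ this changes $U(x)$ and $J(x)$ by at most $C|T|^2e^{-c\ell}$. It changes $Q(x)$ by at most $|x|$ times as much. The remaining values of $x$ have Gaussian weight at most $Ce^{-c\ell}$.

So there is a contraction $W$, supported within distance $\ell$ of $T$, such that
$$\|W\Psi-\kappa\,\mathsf S\Psi\|\le\xi,\qquad\|W^\dagger\mathsf S\Psi-\kappa\Psi\|\le\xi,\qquad\xi=C(1+|T|)^2e^{-c\ell}.$$

Let $O$ be a contraction on the first copy of $Y'E'$. It commutes with $W$. Hence $\langle\mathsf S\Psi|OW|\Psi\rangle$ is within $\xi$ of both $\kappa\langle\mathsf S\Psi|O|\mathsf S\Psi\rangle$ and $\kappa\langle\Psi|O|\Psi\rangle$. These equal $\kappa\operatorname{Tr}O(\rho_{Y'}\otimes\rho_{E'})$ and $\kappa\operatorname{Tr}O\rho_{Y'E'}$, respectively. $\square$

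Fix a grid of $\ell\times\ell$ squares, in any position. A *cell* is a nonempty intersection of a square with the lattice. Two cells are *adjacent* if their squares share a side or a corner.

Let $A$ be a union of cells. The *depth* of a cell is the least number of steps between adjacent cells needed to reach $A^c$. The *core* $A^\circ$ is the union of the cells of depth at least $4$. For $b\ge\ell$, we call $A$ *$(\ell,b)$-regular* if its diameter is at most $b$ and at most $b/\ell$ cells have depth $1$.

**Lemma 5.** If $A$ is $(\ell,b)$-regular and $\ell^2\ge C\,b\log^{k+1}(2b)$ for a sufficiently large constant $C$, then
$$\|\rho_{A^\circ A^c}-\rho_{A^\circ}\otimes\rho_{A^c}\|_1\le e^{-c\ell}.$$

*Proof.* We may assume $A^c\ne\emptyset$. Let $E$, $T$ and $Y$ consist of the cells of depth at most $1$, exactly $2$, and at least $3$. We bound $I(Y:E)$.

Coarsen the grid dyadically. Call a square of side $d=2^j\ell$ *good* if it contains spins, all of them lie in $Y$, and its distance from $E$ is at least $d$. Every cell of $Y$ is good, and every good square has $d\le b+1$. So the maximal good squares partition $Y$.

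The parent of a maximal good square is not good. Such a square therefore lies within distance $Cd$ of a cell of depth $1$. It follows that there are at most $Cb/\ell$ maximal good squares of each of the $O(\log 2b)$ possible sizes.

Expand $I(Y:E)$ by the chain rule, taking larger squares first. At each step the conditioning set is a union of squares of the current grid, so Fact 2 applies. We obtain
$$I(Y:E)\le C(b/\ell)\log^{k+1}(2b).$$
Now apply Lemma 4, using $|T|\le Cb^2$, $A^\circ\subseteq Y'$ and $A^c\subseteq E'$. The hypothesis on $\ell$ absorbs both the mutual information and the polynomial prefactor. $\square$

## 8 From small patches to a long cut

A *patch at scale $\ell$* is a union of cells contained in a $3\times3$ block of some $\ell$-grid. It has at most $36\ell$ boundary edges. Define
$$\mu(\ell,u)=\max_{P}\ \log\mathbb E\,e^{u|K_P-S_P|},$$
where the maximum is over all patches at scale $\ell$.

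**Proposition 6.** There are constants $C_0,C_1\ge1$ and $c_1\in(0,1]$ with the following property. Suppose that $A$ is $(\ell,b)$-regular and
$$\ell^2\ge C_1b\log^{k+1}(2b).\tag{4}$$
Then for $0<u\le1$ and $1\le t\le c_1\ell$, with probability at least $1-e^{-t}$ the variable $K_A$ lies in a fixed interval of length
$$C_0\left[\frac b\ell\left(\frac{\mu(\ell,u)}u+\log^k(2\ell)\right)+\frac tu\right].$$

*Proof.* Put $\eta=c_2e^{-t}$, where $c_2$ is a small constant. The strip $X=A\setminus A^\circ$ has at most $25b/\ell$ cells. Color each cell by its two grid coordinates modulo $6$, and let $X_1,\dots,X_{36}$ be the color classes in $X$.

For a cell $G$ of $X_i$, let $G^-$ be the union of its adjacent cells in $X_{<i}$. Let $G^+$ be the union of all its other adjacent cells. Note that $G^+$ is disjoint from $X_{\le i}$.

*Independence.* Apply Lemma 5 to the $9\times9$ block centered at $G$. This block is $(\ell,32\ell)$-regular, and the hypothesis of the lemma holds when $C_1$ is large. Its core contains $GG^-G^+$. Its complement contains the corresponding sets for all other cells of the same color.

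Separating these sets one at a time shows that their joint state is within $25(b/\ell)e^{-c\ell}$ of the product of their marginals. This error is at most $\eta^2$ when $c_1$ is small and $C_1$ is large.

*One color.* For either sign, Cauchy–Schwarz gives
$$\operatorname{Tr}\big(\rho_{GG^\pm}^{1-u/2}\rho_{G^\pm}^{u/2}\big)\le\big(\mathbb E e^{uK_{GG^\pm}}\big)^{1/2}\big(\mathbb E e^{-uK_{G^\pm}}\big)^{1/2}\le e^{\frac u2S(G|G^\pm)+\mu(\ell,u)}.$$
The trace on the left is multiplicative over product states. Properties (a) and (c), with $v=u/2$, therefore yield
$$H_{\max}^{2\eta}\Big(X_i\,\Big|\bigcup_{G\subseteq X_i}G^\pm\Big)\le h_i^\pm:=\sum_{G\subseteq X_i}\Big(S(G|G^\pm)+\frac{2\mu(\ell,u)}u\Big)+\frac{Ct}u.$$
By data processing and duality,
$$H_{\max}^{2\eta}(X_i|X_{<i})\le h_i^-,\qquad H_{\min}^{2\eta}(X_i|X_{<i})\ge-h_i^+.$$

*All colors.* Apply each chain rule in (b) $35$ times. With $\eta'=4^{36}\eta$, we get $H_{\max}^{\eta'}(X)\le\overline h$ and $H_{\min}^{\eta'}(X)\ge\underline h$, where
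$$\overline h=\sum_ih_i^-+Ct,\qquad\underline h=-\sum_ih_i^+-Ct.$$

Let $E_G$ be the complement of $GG^-G^+$. Purity and Fact 2 give
$$S(G|G^-)+S(G|G^+)=I(G:E_G\mid G^-)\le C\log^k(2\ell).$$
Summing over the cells of $X$,
$$\overline h-\underline h\le C\left[\frac b\ell\left(\frac{\mu(\ell,u)}u+\log^k(2\ell)\right)+\frac tu\right].$$

*Returning to $A$.* The state $\rho_X$ has the same nonzero spectrum as $\rho_{A^\circ A^c}$. By Lemma 5, the latter is within $\eta$ of $\rho_{A^\circ}\otimes\rho_{A^c}$. So the sums of their largest $r$ eigenvalues differ by at most $\eta$ for every $r$.

The surprisal of this product state is $K'+K''$, where $K'$ and $K''$ are independent and distributed as $K_{A^\circ}$ and $K_A$. By (1) and (2),
$$\Pr\Big[K'+K''\notin\big[\underline h-\log\tfrac1{\eta'},\ \overline h+2\log\tfrac1{\eta'}\big]\Big]\le7\eta'\le e^{-t},$$
provided $c_2$ is small enough. By averaging, the same bound holds conditionally on some value of $K'$. That value gives the required interval for $K_A$. $\square$

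## 9 Bootstrapping and the proof of Theorem 1

Call $p\in[2,3)$ *admissible* if there are $c_p\in(0,1]$ and $C_p$ such that
$$\mu(\ell,u)\le C_p(1+\ell u^2)$$
for all $0<u\le1$ and all powers of two $\ell\le c_pu^{-p}$. Fact 1 shows that $p=2$ is admissible.

For such $p$, $\ell$ and $u$ we have $\log^k(2\ell)\le C/u$. The interval in Proposition 6 then has length at most
$$C_p'\Big(bu+\frac b{\ell u}\Big)+\frac{C_0t}u.\tag{5}$$
The interval has probability greater than $1/2$, so by Fact 1 it comes within $C\sqrt b$ of $S_A$.

**Lemma 7.** If $p$ is admissible, then so is $q=(p+3)/2$.

*Proof.* Constants in this proof may depend on $p$. Let $P$ be a patch at a dyadic scale $\ell_0\le c_qu^{-q}$, where $c_q$ will be chosen small. Since $\ell_0\ge1$, this forces $u$ to be small.

Put $v=2C_0u$, and let $\ell$ be the largest power of two not exceeding $c_pv^{-p}$. Then $\ell\ge cu^{-p}\ge cu^{-2}$. If $\ell_0\le\ell$, the claim follows from $\mu(\ell_0,u)\le\mu(\ell_0,v)$ and the admissibility of $p$.

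Otherwise $\ell$ divides $\ell_0$, and $P$ is $(\ell,36\ell_0)$-regular in the refined grid. Condition (4) holds for small $u$, because $\ell^2\ge cu^{-4}$ and $\ell_0\le u^{-3}$. Apply (5) with $v$ in place of $u$. Both $\ell_0/(\ell v)$ and $\sqrt{\ell_0}$ are $O(\ell_0u)$, so
$$\Pr\Big[|K_P-S_P|>C\ell_0u+\frac t{2u}\Big]\le e^{-t}\tag{6}$$
for $1\le t\le c_1\ell$.

For $t>c_1\ell$, apply Theorem 2 with a sufficiently large constant multiple of $u$. It bounds the deviation by $C'\ell_0^2u^2+t/(4u)$, except with probability $e^{-t}$. Since $2-2q=-p-1$,
$$C'\ell_0^2u^2\le C'c_q^2\,u^{-p-1}\le\frac{c_1\ell}{4u}<\frac t{4u}$$
when $c_q$ is small enough.

Thus (6) holds for all $t\ge1$. Integrating it gives $\mathbb E\,e^{u|K_P-S_P|}\le Ce^{C\ell_0u^2}$, as required. $\square$

*Proof of Theorem 1.* By Lemma 7, every $p=3-2^{-n}$ is admissible. Fix such a $p\ge5/2$ with $1/p\le1/3+\varepsilon$. We may assume that $L$ is large, since Fact 1 covers bounded $L$.

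If $t>c_1L/2$, Theorem 2 bounds the deviation by $C((Lt)^{2/3}+t)\le Ct^{4/3}$.

Otherwise, let
$$u=\min\{\sqrt{t/L},\ c_3t^{-1/p}\},$$
and let $\ell$ be the largest power of two not exceeding $\min\{c_pu^{-p},L\}$. For small $c_3$ we have $t\le c_1\ell$.

Align the $\ell$-grid with the cut, so that $A$ is $(\ell,3L)$-regular. We have
$$u^{-p}\ge\max\{(L/t)^{p/2},\,t\}\ge L^{p/(p+2)}\ge L^{5/9},$$
so (4) holds for large $L$. Also $L/\ell\le2+CLu^2$.

By (5) and the remark following it, except with probability $e^{-t}$,
$$|K_A-S_A|\le C\big(Lu+t/u+\sqrt L\big)\le C\big(\sqrt{Lt}+t^{1+1/p}\big).\qquad\square$$

*Proof of the Corollary.* Part 1 follows from Theorem 1, applied with a smaller $\varepsilon$, and the area law $S_A=O(L)$.

For part 2, we may assume that $\varepsilon\le1/6$ and that $L$ is large. Put $u=L^{-1/3-\varepsilon}$. Use Theorem 1 with $\varepsilon/2$ for $t\le L$, and Theorem 2 for $t>L$. Together they give, for every $t\ge1$,
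$$\Pr\big[u|K_A-S_A|>CLu^2+t/2\big]\le e^{-t}.$$
Hence $\log\mathbb E\,e^{u|K_A-S_A|}\le C(1+Lu^2)$.

Since $S_\alpha=(1-\alpha)^{-1}\log\mathbb E\,e^{(1-\alpha)K_A}$, it follows that
$$|S_{1\pm u}-S_A|\le C(Lu+1/u)\le CL^{2/3}.$$
Monotonicity of $S_\alpha$ in $\alpha$ and the area law complete the proof. $\square$
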